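\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\G}{\Gamma}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Quasi-isomorphic lattices and the\\ critical group of a Hamming graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\G$ be the Hamming graph $H(D,N)$, and let $A$ be its adjacency matrix.
The critical group (or sandpile group) of $\G$ is the torsion part of the cokernel
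of its Laplacian. The Sylow $p$-subgroup of this group is known when $p$ does not
divide $N$. For the other primes only partial results have been available; in
particular, the Sylow $2$-subgroup for the hypercube was left open by Bai in 2003.
We determine the Smith normal form of $\lambda I-A$ for all $D,N$ and all
integers $\lambda$. This gives the critical group of every Hamming graph.
The proof uses a comparison of graded tilting lattices,
which reduces the problem to the Newton polygon of a sequence of Hankel
determinants. As an application we prove a conjecture of Gao, Marx-Kuo,
McDonald and Yuen about the hypercubes whose diameter is a power of $2$.
\end{abstract}

\noindent
{\bf 2020 Mathematics Subject Classification:} 05C50, 05E30, 15A21, 20G05.

\section{Introduction}

The critical group $K(\G)$ of a finite connected graph $\G$ is the torsion
subgroup of the cokernel of its Laplacian matrix. The order of $K(\G)$ is the
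number of spanning trees, so it can be read from the Laplacian spectrum. The
structure of $K(\G)$ is a finer invariant, and it is given by a Smith normal form.

We will be concerned with the Hamming graph $H(D,N)$, where $D\ge1$ and $N\ge2$.
Its vertices are the words of length $D$ over an alphabet with $N$ letters, and
its edges join the words at Hamming distance one. Let $A$ be the adjacency
matrix. The Laplacian is $D(N-1)I-A$. The graph $H(D,2)$ is the hypercube.

In \cite{Bai} H.~Bai found the Sylow $p$-subgroup of $K(H(D,2))$ for every odd
prime $p$. Confirming conjectures of V.~Reiner, he also showed that the Sylow
$2$-subgroup has $2^{D-1}-1$ cyclic factors, of which
$2^{D-2}-2^{\lfloor (D-2)/2\rfloor}$ have order $2$. He left open the problem of
determining this subgroup. The problem is taken up again in \cite{CSX,GMMY}.
In \cite{CSX} D.~Chandler, P.~Sin and Q.~Xiang found the Smith normal form of the
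adjacency matrix of the hypercube. In \cite{GMMY} J.~Gao, J.~Marx-Kuo,
V.~McDonald and C.~H.~Yuen found the $D-1$ largest cyclic factors of the Sylow
$2$-subgroup, and made several conjectures about the others. For general $N$, the
primes that do not divide $N$ are treated in \cite{DJ,JNR}, and the case $D=2$ is
treated in \cite{DGW}. We know of no earlier description of the whole critical
group for all $D$, for any value of $N$.

In this paper we find the Smith normal form of $\lambda I-A$, for every Hamming
graph and every integer $\lambda$. For the Laplacian of the hypercube at the
prime $2$, the answer reads as follows. For $0\le k\le D/2$ put $d=D-2k$, and
write $d+1=2^r+b$ with $0\le b<2^r$. For $0\le j\le b$ let $\sigma_j$ be the
$2$-adic valuation of
$$
\frac{1}{(d-2j)!}\binom{d+1-j}{j}\prod_{i=k+j}^{D-k-j}2i .
$$
Let $\tau_0,\dots,\tau_b$ be the slopes of the least concave majorant of the
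partial sums of $\sigma_0,\dots,\sigma_b$ (an infinite term is left as it is).
Over the ring $\Z_2$ of $2$-adic integers, form the module
$$
\bigoplus_{j=1}^{2^r-1}(\Z_2/j\Z_2)^{b+1}\ \oplus\
\bigoplus_{j=0}^{b}\Z_2/2^{\tau_j}\Z_2 ,
$$
with $2^\infty=0$. Then the cokernel of the Laplacian over $\Z_2$ is the sum over
$k$ of these modules, with multiplicities $c(D,k)$. The integers $c(D,k)$ are
explicit sums of binomial coefficients (Definition \ref{def:c}), and a negative
multiplicity means that summands are cancelled.

One step of our argument resembles an idea of P.~Terwilliger and A.~\v{Z}itnik \cite{TZ}.
They separate the lowering, flat and raising matrices of a graph from the
projections that record the grading. They show that on an irreducible module
these matrices determine the grading up to a shift of the endpoint, and they call
the resulting equivalence quasi-isomorphism. We borrow their term, and make a similar separation over the
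$p$-adic integers. In a suitable basis, $\lambda I-A$ is a raising map plus a
linear function of the degree; for the hypercube, triangular forms of this kind
appear in \cite{CSX,GMMY}. A quasi-isomorphism changes such an operator only by a
scalar. We may therefore replace the standard lattice by quasi-isomorphic pieces,
provided that we keep track of their endpoints.

Over a field of characteristic zero the pieces would be the thin modules of
\cite{Go}. Over the $p$-adic integers the standard lattice does not in general
split into thin pieces, and we use certain tensor products $P_d$ of two thin
lattices instead. The replacement is justified by the theory of tilting modules,
which is due to C.~M.~Ringel \cite{Ringel} and S.~Donkin \cite{Donkin}. Tensor
products like $P_d$ are studied in \cite{CD}. A reduction in a similar spirit, for
subset intersection matrices, is given in \cite{DEG} and builds on \cite{Wilson}.
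The main new step is the exact computation of the cokernel on $P_d$.

Here is the plan of the paper. Section 2 fixes notation. In Section 3 we define
graded lattices and their quasi-isomorphisms. In Section 4 we prove the facts
that we need about tilting lattices. In Section 5 we compare the standard lattice
of a hypercube with the lattices $P_d$. Section 6 is about Hankel matrices. In
Sections 7 and 8 we compute the cokernel on $P_d$. Section 9 contains our main
result, Theorem \ref{thm:main}. In Section 10 we prove one of the conjectures
from \cite{GMMY}. In Section 11 we work out two examples.

\section{Preliminaries}

This section contains our conventions about $p$-adic modules and concave
majorants.

Throughout the paper we fix a prime $p$ and an integer $N\ge2$. Let $\cO=\Z_p$
be the ring of $p$-adic integers. Let $\nu$ be the $p$-adic valuation on $\Q_p$,
with $\nu(0)=\infty$. Write $C(e)=\cO/p^e\cO$ for an integer $e\ge0$, and write
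$C(\infty)=\cO$. A finitely generated $\cO$-module $G$ is a direct sum of modules
$C(e)$. For $1\le e\le\infty$ let $\mult_e G$ be the number of summands $C(e)$.
These numbers are additive over direct sums. A finitely generated abelian group
is determined by its tensor products with the rings $\Z_p$, so we may work with
one prime at a time.

Let $H$ be a nonsingular square matrix over $\Q_p$, with rows and columns indexed
by $0,\dots,b$. Multiplying on each side by a matrix that is invertible over
$\cO$, we can bring $H$ to the form ${\rm diag}(p^{s_0},\dots,p^{s_b})$ with
$s_0\le\dots\le s_b$. We call $s_0,\dots,s_b$ the {\em exponents} of $H$.

\begin{definition}\label{def:level}
Let $\sigma_0,\dots,\sigma_b$ be real numbers. Let $\phi$ be the least concave
function on $[0,b+1]$ such that $\phi(\ell)\ge\sum_{j<\ell}\sigma_j$ for
$\ell=0,\dots,b+1$. The {\em levelling} of $\sigma_0,\dots,\sigma_b$ is the
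sequence
$$
\tau_j=\phi(j+1)-\phi(j)\qquad\qquad(0\le j\le b).
$$
If a sequence begins with some terms $\infty$ and is finite afterwards, then we
level it by keeping the infinite terms and levelling the rest.
\end{definition}

\begin{lemma}\label{lem:level}
The following hold for finite sequences of real numbers.
\begin{itemize}
\item[{\rm (i)}] A nonincreasing sequence $\tau_0,\dots,\tau_b$ is the levelling
of $\sigma_0,\dots,\sigma_b$ if and only if
$\sum_{j<\ell}\tau_j\ge\sum_{j<\ell}\sigma_j$ for $1\le\ell\le b+1$, with
equality whenever $\ell=b+1$ or $\tau_{\ell-1}>\tau_\ell$.
\item[{\rm (ii)}] Each term of the levelling is the mean of some consecutive
terms of the given sequence.
\item[{\rm (iii)}] If every term of one sequence exceeds every term of a second,
then the levelling of their concatenation is the concatenation of their levellings.
\end{itemize}
\end{lemma}
\begin{proof}
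A concave piecewise linear majorant is the least one precisely when it passes
through the given points at both ends and at every corner. This is (i).
Parts (ii) and (iii) follow from it.
\end{proof}

\section{Graded lattices and quasi-isomorphisms}

In this section we set up lattice maps that resemble the quasi-isomorphisms from
\cite{TZ}. Our lattices are modelled on the hypercube, so they have no flat map.

\begin{definition}
Let $h\in\Z$. A {\em graded lattice of height $h$} is a free $\cO$-module
$W=\bigoplus_{i\in\Z}W_i$ of finite rank, together with linear maps $L,R$ on $W$,
such that:
\begin{itemize}
\item[{\rm (i)}] $LW_i\subseteq W_{i-1}$ and $RW_i\subseteq W_{i+1}$ for $i\in\Z$;
\item[{\rm (ii)}] $RL-LR$ acts on $W_i$ as the scalar $2i-h$;
\item[{\rm (iii)}] the maps $L^{(j)}=L^j/j!$ and $R^{(j)}=R^j/j!$ preserve $W$
for $j\ge0$.
\end{itemize}
The {\em endpoint} of a nonzero $W$ is the least $i$ with $W_i\ne0$. The
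{\em character} of $W$ is $\ch W=\sum_i(\rank W_i)t^i$.
\end{definition}

A {\em submodule} of $W$ is a graded $\cO$-submodule that is stable under all
$L^{(j)},R^{(j)}$. A {\em homomorphism} between graded lattices of the same height
is a linear map that preserves degrees and commutes with $L,R$. The tensor
product of two graded lattices is a graded lattice. Here degrees and heights add,
$R$ acts as $R\otimes1+1\otimes R$, and likewise for $L$. The {\em dual} of $W$
has components ${\rm Hom}(W_i,\cO)$, and its maps $L,R$ are the transposes of
$R,L$ respectively. It has the same height as $W$.

\begin{definition}
For a graded lattice $U$ of height $h$ and for $k\in\Z$, let $U[k]$ be $U$ with
the grading $U[k]_i=U_{i-k}$. This is a graded lattice of height $h+2k$.
A {\em quasi-isomorphism from $U$ to $W$ with shift $k$} is an isomorphism
$U[k]\to W$.
\end{definition}

\begin{definition}
Let $W$ be a graded lattice and let $\kappa\in\Z$. Define a linear map
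$\Theta_\kappa:W\to W$ by
$$
\Theta_\kappa u=Ru+(\kappa+Ni)u\qquad\qquad(i\in\Z,\ u\in W_i).
$$
Let $G(W,\kappa)$ denote the cokernel of $\Theta_\kappa$.
\end{definition}

On a tensor product we have
\begin{equation}\label{eq:tensor}
\Theta_\kappa=\Theta_0\otimes1+1\otimes\Theta_0+\kappa .
\end{equation}

\begin{lemma}\label{lem:shift}
If there is a quasi-isomorphism from $U$ to $W$ with shift $k$, then
$G(W,\kappa)\cong G(U,\kappa+Nk)$.
\end{lemma}
\begin{proof}
The map $\Theta_\kappa$ on $U[k]$ is the map $\Theta_{\kappa+Nk}$ on $U$.
\end{proof}

\begin{definition}
For $d\ge0$ we define two graded lattices $\Delta_d,\nabla_d$ of height $d$. They
have bases $\{f_i\}_{i=0}^d$ and $\{e_i\}_{i=0}^d$ respectively, where $f_i,e_i$
have degree $i$, and
\begin{align*}
Rf_i&=(i+1)f_{i+1}, & Lf_i&=(d-i+1)f_{i-1},\\
Re_i&=(d-i)e_{i+1}, & Le_i&=i\,e_{i-1}.
\end{align*}
Vectors with an index outside $0,\dots,d$ are zero. For $n\ge0$ put
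$V_n=\Delta_1^{\otimes n}$.
\end{definition}

The lattices $\Delta_d,\nabla_d$ are dual to each other, and $\Delta_1=\nabla_1$.
The lattice $V_n$ is the standard module of $H(n,2)$ over $\cO$, with its
lowering and raising matrices. We have $\ch V_n=(1+t)^n$.

The maps $R$, $L$, $RL-LR$ define an action of $\mathfrak{sl}_2$. We will use the
following standard facts about such actions.

\begin{lemma}\label{lem:sl2}
{\rm \cite[Sections 7, 26]{Hum}} Let $W$ be a graded lattice of height $h$.
\begin{itemize}
\item[{\rm (i)}] Let $0\ne u\in W_k$ satisfy $Lu=0$. Then $d=h-2k\ge0$, and
$f_i\mapsto R^{(i)}u$ is an injective homomorphism $\Delta_d[k]\to W$. For
linearly independent such $u$, the sum of the images is direct.
\item[{\rm (ii)}] On each $W_k$, the map $L^{(i)}R^{(j)}$ is an integral linear
combination of the maps $R^{(j-l)}L^{(i-l)}$ with $0\le l\le\min(i,j)$.
\item[{\rm (iii)}] The map $\exp(R)\exp(-L)\exp(R)$ sends $W_i$ onto $W_{h-i}$,
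and it sends each submodule onto itself.
\end{itemize}
\end{lemma}

\section{Tilting lattices}

In this section we describe a class of graded lattices that are determined by
their characters. The results and the method are those of \cite{Donkin,Ringel};
see also \cite[Part II, Chapter E]{Jantzen}. We include proofs, since they are
short in our case.

\begin{definition}
A {\em $\Delta$-filtration} of a graded lattice $W$ is a chain of submodules from
$0$ to $W$ in which each successive quotient is quasi-isomorphic to some
$\Delta_d$. A {\em $\nabla$-filtration} is defined in the same way. We call $W$
{\em tilting} if it is a direct summand of a graded lattice that has filtrations
of both kinds.
\end{definition}

Note that $W$ has a $\nabla$-filtration if and only if its dual has a
$\Delta$-filtration.

\begin{lemma}\label{lem:filt}
Let $a\ge 0$ and $0\le b\le a+1$. Let $Y$ be $\Delta_b$ or $\nabla_b$. Then
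$W=\Delta_a\otimes Y$ has a $\Delta$-filtration.
\end{lemma}
\begin{proof}
For $0\le k\le b$ let $y_k$ be the basis vector of $Y$ of degree $k$, and put
$u_k=f_0\otimes y_k$. Let $W^k$ be the $\cO$-span of the vectors $R^{(j)}u_l$ with
$j\ge0$ and $l\le k$, and put $W^{-1}=0$. The span of $u_0,\dots,u_k$ is stable
under every $L^{(i)}$, so $W^k$ is a submodule by Lemma \ref{lem:sl2}(ii). We have
$R^{(j)}u_k=\sum_l f_l\otimes R^{(j-l)}y_k$. By induction on $j$ it follows that
$f_j\otimes Y\subseteq W^b$. Thus $W^b=W$.

The quotient $W^k/W^{k-1}$ vanishes in degrees less than $k$. By Lemma
\ref{lem:sl2}(iii) it vanishes in degrees greater than $a+b-k$. So it is spanned
by the images of the $R^{(j)}u_k$ with $0\le j\le a+b-2k$. The total number of
these vectors is
$$
\sum_{k=0}^b(a+b-2k+1)=(a+1)(b+1)=\rank W .
$$
Hence they form a basis of $W$. So each nonzero quotient $W^k/W^{k-1}$ is free,
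and it is isomorphic to $\Delta_{a+b-2k}[k]$ by Lemma \ref{lem:sl2}(i).
\end{proof}

\begin{lemma}\label{lem:split}
An exact sequence $0\to U\to W\to U'\to0$ of graded lattices splits in each of
the following cases:
\begin{itemize}
\item[{\rm (i)}] $U'=\Delta_d[k]$ and $U_{k-1}=0$;
\item[{\rm (ii)}] $U=\nabla_d[k]$ and $U'_{k-1}=0$;
\item[{\rm (iii)}] $U$ is a summand of a lattice with a $\nabla$-filtration, and
$U'$ is a summand of a lattice with a $\Delta$-filtration.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Lift $f_0$ to a vector $u\in W_k$. Then $Lu\in W_{k-1}=0$, so Lemma
\ref{lem:sl2}(i) gives a section.

(ii) This is the dual of (i).

(iii) After adding complementary summands to the sequence, we may assume that
$U,U'$ themselves have the stated filtrations. If both filtrations have length
one, then (i) or (ii) applies, according to which endpoint is smaller. Now use
induction on the lengths. Suppose that $U^1$ is a proper nonzero term of the
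filtration of $U$. By induction $W/U^1=U/U^1\oplus W'/U^1$ for some submodule
$W'$, and the sequence $0\to U^1\to W'\to U'\to0$ splits. Hence the given sequence
splits. The step for $U'$ is dual.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $U,W$ be tilting lattices of the same height that vanish in degrees less than
$k$. Then every linear map $W_k\to U_k$ extends to a homomorphism $W\to U$.
\end{lemma}
\begin{proof}
For a graded lattice $Y$, let $Y^{\le k}$ be the submodule generated by the $Y_i$
with $i\le k$. This construction respects direct sums. Suppose that $Y$ has a
$\Delta$-filtration. By Lemma \ref{lem:split}(i), two consecutive quotients can
be exchanged when the upper one has the smaller endpoint. So we may assume that
the endpoints are nondecreasing from the bottom up. Then $Y^{\le k}$ is the term
of the filtration made of the quotients with endpoint at most $k$. Hence
$Y/Y^{\le k}$ has a $\Delta$-filtration. It follows that $W/W^{\le k}$ is a
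summand of a lattice with a $\Delta$-filtration.

We have $LW_k=0$ and $LU_k=0$. By Lemma \ref{lem:sl2}(i), the given map extends to
a homomorphism $\varphi:W^{\le k}\to U$. The quotient of $U\oplus W$ by
$\{(\varphi u,-u)\mid u\in W^{\le k}\}$ contains $U$, with quotient
$W/W^{\le k}$. By Lemma \ref{lem:split}(iii) it retracts onto $U$. On the image of
$W$, this retraction gives an extension of $\varphi$.
\end{proof}

\begin{proposition}\label{prop:char}
Tilting lattices $U,W$ with the same height and the same character are isomorphic.
\end{proposition}
\begin{proof}
We use induction on the rank. Assume that $W\ne0$, and let $k$ be its endpoint.
By Lemma \ref{lem:extend} there are homomorphisms $\varphi:W\to U$ and
$\psi:U\to W$ such that $\epsilon=\psi\varphi$ is the identity on $W_k$. Since
$\cO$ is complete, Fitting's lemma gives $W=W'\oplus W''$, where
$$
W'=\bigcap_j\epsilon^jW,\qquad\qquad W''=\{u\in W\mid\epsilon^ju\to0\},
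$$
and $\epsilon$ is bijective on $W'$. Both summands are submodules, and $W'$
contains $W_k$. The restriction of $\varphi$ to $W'$ has a left inverse, so
$U\cong W'\oplus U''$ for some $U''$. The lattices $U'',W''$ are tilting and have
the same character. They are isomorphic by induction.
\end{proof}

\section{Comparing $V_n$ and the lattices $P_d$}

In this section we express $V_n$ in terms of a family of smaller tilting
lattices, taken with various endpoints.

\begin{definition}\label{def:P}
For an integer $d\ge0$ write
$$
d+1=sp^r+b,\qquad r\ge 0,\qquad 1\le s\le p-1,\qquad 0\le b<p^r .
$$
Put $a=a(d)=sp^r-1$ and $b(d)=b$. Thus $a+b=d$ and $0\le b\le a$. Define
$$
P_d=\nabla_a\otimes\Delta_b .
$$
\end{definition}

\begin{lemma}\label{lem:unit}
Let $a=a(d)$ and $1\le j\le a$. Then $(a+1)/j\in\cO$, and $\binom aj$ is a unit
of $\cO$.
\end{lemma}
\begin{proof}
Each of $j$ and $a+1-j$ has valuation at most $r=\nu(a+1)$. This gives the first
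claim. It also gives $\nu(j)=\nu(a+1-j)$, and the second claim follows since
$\binom aj=\prod_{i=1}^j(a+1-i)/i$.
\end{proof}

\begin{lemma}\label{lem:tilt}
The lattices $V_n$ and $P_d$ are tilting.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:filt} with $b=1$ and induction on $n$, the lattice $V_n$ has a
$\Delta$-filtration. It is also self-dual. By Lemma \ref{lem:unit}, the
homomorphism $f_i\mapsto\binom aie_i$ from $\Delta_a$ to $\nabla_a$ is bijective.
So $P_d\cong\Delta_a\otimes\Delta_b$, while the dual of $P_d$ is
$\Delta_a\otimes\nabla_b$. Both have a $\Delta$-filtration by Lemma \ref{lem:filt}.
\end{proof}

\begin{definition}\label{def:c}
Fix $n\ge0$. For $0\le k\le n/2$ put $k^+=k+b(n-2k)+1$, so that
$k<k^+\le\lfloor n/2\rfloor+1$. For $0\le l\le k\le n/2$, write $l\preceq k$ if
$k$ is one of $l,l^+,l^{++},\dots$. Define
$$
c(n,k)=\sum_{l\preceq k}\left[\binom nl-2\binom n{l-1}+\binom n{l-2}\right].
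$$
\end{definition}

\begin{lemma}\label{lem:c}
The numbers $c(n,k)$ are the unique coefficients such that
\begin{equation}\label{eq:char}
(1+t)^n=\sum_{0\le k\le n/2}c(n,k)\,t^k\ch P_{n-2k}.
\end{equation}
\end{lemma}
\begin{proof}
For $0\le i\le n/2$ put $\chi_i=t^i+t^{i+1}+\dots+t^{n-i}$. With $a=a(n-2k)$ and
$b=b(n-2k)$,
$$
t^k\ch P_{n-2k}=t^k(1+\dots+t^a)(1+\dots+t^b)=\sum_{k\le i<k^+}\chi_i .
$$
For fixed $l$, the sum of these polynomials over $k\succeq l$ is
$\sum_{i\ge l}\chi_i$. Therefore the right side of \eqref{eq:char} equals
$\sum_i\bigl[\binom ni-\binom n{i-1}\bigr]\chi_i=(1+t)^n$. The coefficients are
unique because the lowest term of $t^k\ch P_{n-2k}$ is $t^k$.
\end{proof}

\begin{proposition}\label{prop:reduce}
For $n\ge0$, $\kappa\in\Z$ and $1\le e\le\infty$,
$$
\mult_eG(V_n,\kappa)=\sum_{0\le k\le n/2}c(n,k)\,\mult_eG(P_{n-2k},\kappa+Nk).
$$
\end{proposition}
\begin{proof}
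By Lemmas \ref{lem:tilt}, \ref{lem:c} and Proposition \ref{prop:char},
$$
V_n\oplus\bigoplus_{c(n,k)<0}P_{n-2k}[k]^{\,-c(n,k)}\ \cong\
\bigoplus_{c(n,k)>0}P_{n-2k}[k]^{\,c(n,k)} .
$$
Take the cokernel of $\Theta_\kappa$ on each side and apply Lemma \ref{lem:shift}.
\end{proof}

\section{Hankel matrices}

In this section we show that the exponents of certain Hankel matrices can be read
from their leading principal minors. The proof adapts Kronecker's classical
observation that the kernel of a Hankel form is an ideal. For a square matrix $H$
let $H_\ell$ denote its leading principal minor of order $\ell$, with $H_0=1$.

\begin{proposition}\label{prop:hankel}
Let $M_0,\dots,M_{2b}\in\Q_p$, and assume that $H=(M_{i+j})_{i,j=0}^b$ is
nonsingular, with exponents $s_0,\dots,s_b$. Assume that there exist
$c_0,\dots,c_{b-1}\in\cO$ such that
\begin{equation}\label{eq:rec}
M_{i+b}=\sum_{j<b}c_jM_{i+j}\qquad\qquad(1\le i\le b).
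\end{equation}
Then $\nu(H_\ell)\ge\sum_{j<\ell}s_j$ for $1\le\ell\le b+1$, with equality
whenever $\ell=b+1$ or $s_{\ell-1}<s_\ell$.
\end{proposition}
\begin{proof}
Put $F=x^{b+1}-\sum_{j<b}c_jx^{j+1}$ and $B=\cO[x]/(F)$. The ring $B$ has the basis
$1,x,\dots,x^b$. Define a linear map $\omega:B\to\Q_p$ by $\omega(x^l)=M_l$ for
$0\le l\le b$. By \eqref{eq:rec} this equation holds for $0\le l\le2b$. So $H$ is
the Gram matrix of the bilinear form $\omega(fg)$ on $B$.

Choose bases $\{u_i\}_{i=0}^b$ and $\{v_i\}_{i=0}^b$ of $B$ such that
$\omega(u_iv_i)=p^{s_i}$, and $\omega(u_iv_j)=0$ for $i\ne j$. Let $S$ and $S'$ be
the $\ell\times(b+1)$ matrices over $\cO$ whose rows express
$1,x,\dots,x^{\ell-1}$ in these two bases. By the Cauchy--Binet formula,
\begin{equation}\label{eq:CB}
H_\ell=\sum_{\Omega}\det S_\Omega\,\det S'_\Omega\,\prod_{i\in\Omega}p^{s_i},
\end{equation}
where $\Omega$ runs over the sets of $\ell$ columns. This gives the inequality,
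and it gives equality for $\ell=b+1$.

Now assume that $\ell\le b$ and $s_{\ell-1}<s_\ell$. The set of $f\in B$ such that
$\omega(fB)\subseteq p^{s_\ell}\cO$ is an ideal of $B$. Its image in $B/pB$ is
spanned by the images of $u_\ell,\dots,u_b$, and also by the images of
$v_\ell,\dots,v_b$. The quotient of $B/pB$ by this image is an $\ell$-dimensional
quotient ring of ${\mathbb F}_p[x]$, so it has the basis $1,x,\dots,x^{\ell-1}$.
Hence $\det S_\Omega$ and $\det S'_\Omega$ are units for
$\Omega=\{0,\dots,\ell-1\}$. Every other term of \eqref{eq:CB} has larger
valuation than this one. So equality holds.
\end{proof}

Write $(\alpha)_j=\alpha(\alpha+1)\cdots(\alpha+j-1)$. The following evaluation
is classical.

\begin{lemma}\label{lem:jacobi}
Let $\alpha,\beta\in\Q$ with $(\beta)_{2b}\ne0$, and let
$H=\bigl((\alpha)_{i+j}/(\beta)_{i+j}\bigr)_{i,j=0}^b$. Then
$$
H_{j+1}=\frac{j!\,(\alpha)_j\,(\beta-\alpha)_j}{(\beta+j-1)_j\,(\beta)_{2j}}\,H_j
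\qquad\qquad(0\le j\le b).
$$
\end{lemma}
\begin{proof}
For $\beta>\alpha>0$, the numbers $(\alpha)_l/(\beta)_l$ are the moments of the
probability measure on $[0,1]$ with density proportional to
$x^{\alpha-1}(1-x)^{\beta-\alpha-1}$. Then $H_{j+1}/H_j$ is the squared norm of
the monic orthogonal polynomial of degree $j$. This is a Jacobi polynomial, and
its squared norm is the displayed fraction \cite[Chapter IV]{Szego}. Both sides
are rational functions of $\alpha,\beta$ that are defined when $(\beta)_{2b}\ne0$,
so the identity holds in general.
\end{proof}

\section{The cokernel on $P_d$}

In this section we split $G(P_d,\kappa)$ into an elementary part and a part with
$b+1$ generators.

\begin{definition}
An integer $\kappa$ is {\em admissible} if $p\nmid N$ or $p\mid\kappa$.
\end{definition}

If $\kappa$ is admissible, then so is $\kappa+Nk$ for $k\in\Z$. In this section
and the next we fix $d\ge0$ and an admissible $\kappa$. We write $a=a(d)$,
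$b=b(d)$ and
$$
\theta_i=\kappa+Ni\quad(i\in\Z),\qquad\qquad
\gamma_j(x)=N^j\binom xj\quad(j\ge0).
$$

\begin{definition}
For a function $f:\{0,\dots,b\}\to\Q_p$ put $\delta f(z)=(f(z)-f(z-1))/N$. The
iterate $\delta^if$ is defined on $\{i,\dots,b\}$. Let $\Lambda$ be the set of
those $f$ such that $\delta^if(z)\in\cO$ for $0\le i\le z\le b$.
\end{definition}

\begin{lemma}\label{lem:Lambda}
The following hold.
\begin{itemize}
\item[{\rm (i)}] $\Lambda$ is an $\cO$-algebra under pointwise multiplication.
\item[{\rm (ii)}] The map $f\mapsto(\delta^{b-i}f(b))_{i=0}^b$ is a bijection
$\Lambda\to\cO^{b+1}$.
\item[{\rm (iii)}] The function $z\mapsto\gamma_j(z+c)$ lies in $\Lambda$, for
$j\ge0$ and for $c$ in $\Z$ or $\kappa/N+\Z$.
\item[{\rm (iv)}] The functions $\gamma_0(z),\dots,\gamma_b(z)$ form a basis of
$\Lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Iterate the rule $\delta(fg)(z)=\delta f(z)\,g(z)+f(z-1)\,\delta g(z)$.

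(ii) On the space of all functions this map is triangular and bijective. We have
$\delta^if(z)-\delta^if(z-1)=N\delta^{i+1}f(z)$. By descending induction on $i$,
a function $f$ lies in $\Lambda$ as soon as each $\delta^if$ takes one value in
$\cO$. The claim follows.

(iii) For $j\ge1$, the operator $\delta$ sends $\gamma_j(z+c)$ to
$\gamma_{j-1}(z+c-1)$. So it suffices to show that the values $\gamma_j(z+c)$ lie
in $\cO$. This is clear if $c\in\cO$. Otherwise $p$ divides both $N$ and
$\kappa$. Then $j!\,\gamma_j(z+c)$ is a product of $j$ multiples of $p$, and
$\nu(j!)\le j$.

(iv) As in (ii), the map $f\mapsto(\delta^if(i))_{i=0}^b$ is a bijection
$\Lambda\to\cO^{b+1}$. It sends the given functions to the standard basis.
\end{proof}

\begin{definition}
Define $\eta\in\Lambda$ by
$$
\eta(z)=(-1)^a(a+1)\,\gamma_{a+1}(z+a+\kappa/N)
=\frac{(-1)^a}{a!}\,\theta_z\theta_{z+1}\cdots\theta_{z+a}.
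$$
\end{definition}

\begin{proposition}\label{prop:split}
We have
$$
G(P_d,\kappa)\ \cong\ \bigoplus_{j=1}^a(\cO/j\cO)^{b+1}\ \oplus\ \Lambda/\eta\Lambda .
$$
\end{proposition}
\begin{proof}
Let $w$ be an indeterminate. Identify $P_d$ with the polynomials in $\Lambda[w]$
of degree at most $a$, by sending $e_i\otimes f_j$ to $\gamma_j(z)w^{a-i}$. We have
$$
Nz\,\gamma_j(z)=(j+1)\gamma_{j+1}(z)+Nj\,\gamma_j(z),
$$
and $\gamma_{b+1}(z)=0$ in $\Lambda$. So $\Theta_0$ acts on $\Delta_b$ as
multiplication by $Nz$. On $\nabla_a$ it sends $w^l$ to $lw^{l-1}+N(a-l)w^l$.
By \eqref{eq:tensor},
$$
\Theta_\kappa=(1-Nw)\frac{\partial}{\partial w}+Ny,
\qquad\qquad y=z+a+\kappa/N .
$$
This formula also defines a $\Lambda$-linear map on $\Lambda[[w]]$. Let $\pi$
denote truncation to degree at most $a$. For $u=\sum_iu_iw^i$ in $\Lambda[[w]]$,
\begin{equation}\label{eq:trunc}
\Theta_\kappa\pi u=\pi\Theta_\kappa u-(a+1)u_{a+1}w^a .
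\end{equation}
By Lemma \ref{lem:Lambda}(iii), the series
$$
\xi=(1-Nw)^y=\sum_{i\ge0}(-1)^i\gamma_i(y)w^i
$$
lies in $\Lambda[[w]]$. It satisfies $\Theta_\kappa\xi=0$, and hence
$\Theta_\kappa(w^j\xi)=jw^{j-1}(1-Nw)\xi$ for $j\ge1$. Now \eqref{eq:trunc} gives
$$
\Theta_\kappa\pi\xi=\eta\,w^a,\qquad\qquad
\Theta_\kappa\pi(w^j\xi)=j\,v_j\qquad(1\le j\le a),
$$
where
$$
v_j=\pi\bigl(w^{j-1}(1-Nw)\xi\bigr)+(-1)^{a-j}\,\frac{a+1}{j}\,\gamma_{a+1-j}(y)\,w^a .
$$
By Lemma \ref{lem:unit}, the coefficients of $v_j$ lie in $\Lambda$. The lowest
term of $v_j$ is $w^{j-1}$, and the lowest term of $\pi(w^j\xi)$ is $w^j$.
So $v_1,\dots,v_a,w^a$ and $\pi(w\xi),\dots,\pi(w^a\xi),\pi\xi$ are two
$\Lambda$-bases of $P_d$. With respect to them, $\Theta_\kappa$ has the matrix
${\rm diag}(1,2,\dots,a,\eta)$. The result follows since $\Lambda$ has rank $b+1$.
\end{proof}

\section{The cokernel on $P_d$, continued}

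In this section we present $\Lambda/\eta\Lambda$ by a Hankel matrix, and so
finish the computation of $G(P_d,\kappa)$.

\begin{definition}\label{def:sigma}
For $0\le j\le b$ define
$$
\sigma_j(d,\kappa)=\nu\left(\binom{d+1-j}{j}\,
\frac{\theta_j\theta_{j+1}\cdots\theta_{d-j}}{(d-2j)!}\right).
$$
The infinite terms of this sequence, if any, come first. Let
$\tau_0(d,\kappa),\dots,\tau_b(d,\kappa)$ be its levelling.
\end{definition}

For the next two lemmas we assume that $\theta_0,\dots,\theta_d$ are nonzero, and
we put
\begin{equation}\label{eq:M}
M_l=\frac{(-1)^{d-l}(d-l)!}{\theta_l\theta_{l+1}\cdots\theta_d}
\quad(0\le l\le2b),\qquad\qquad H=(M_{i+j})_{i,j=0}^b .
\end{equation}

\begin{lemma}\label{lem:present}
The matrix $H$ is nonsingular, the module $H\cO^{b+1}$ contains $\cO^{b+1}$, and
$$
\Lambda/\eta\Lambda\cong H\cO^{b+1}/\cO^{b+1}.
$$
Moreover \eqref{eq:rec} holds for some $c_0,\dots,c_{b-1}\in\cO$.
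\end{lemma}
\begin{proof}
For $0\le z\le b$ and $0\le j\le z+a$ put
$$
g_j(z)=\frac{(-1)^j\,j!}{\theta_{z+a-j}\cdots\theta_{z+a}} .
$$
Then $g_a=1/\eta$. Since $\theta_{z+a-j-1}-\theta_{z+a}=-N(j+1)$, we have
$\delta g_j=g_{j+1}$ wherever the left side is defined. Hence
\begin{equation}\label{eq:coord}
\delta^{b-i}g_{a-j}(b)=g_{d-i-j}(b)=M_{i+j}\qquad\qquad(0\le i,j\le b).
\end{equation}
For $0\le j\le b$,
$$
\eta(z)\,g_{a-j}(z)=(-1)^j\binom aj^{-1}\gamma_j(z+j-1+\kappa/N).
$$
By Lemmas \ref{lem:unit} and \ref{lem:Lambda}(iii), this function lies in
$\Lambda$. It is a polynomial in $z$ of degree $j$, whose leading coefficient is
a unit times that of $\gamma_j(z)$. By Lemma \ref{lem:Lambda}(iv), the functions
$\eta g_a,\dots,\eta g_{a-b}$ form a basis of $\Lambda$. So $g_a,\dots,g_{a-b}$
form a basis of $\eta^{-1}\Lambda$. By \eqref{eq:coord}, the map in Lemma
\ref{lem:Lambda}(ii) sends this basis to the columns of $H$. Since
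$\Lambda/\eta\Lambda\cong\eta^{-1}\Lambda/\Lambda$, the first assertions follow.

Expand $\gamma_b(z-1)\in\Lambda$ in the basis $\eta g_a,\dots,\eta g_{a-b}$.
Comparing leading coefficients, we see that the coefficient of $\eta g_{a-b}$ is a
unit. The function $\gamma_b(z-1)$ vanishes for $1\le z\le b$. So there exist
$c_j\in\cO$ such that
$$
g_{a-b}(z)=\sum_{j<b}c_j\,g_{a-j}(z)\qquad\qquad(1\le z\le b).
$$
For $1\le i\le b$, the value $\delta^{b-i}f(b)$ does not involve $f(0)$. So
\eqref{eq:coord} gives \eqref{eq:rec}.
\end{proof}

\begin{lemma}\label{lem:minors}
For $0\le j\le b$ the minor $H_{j+1}$ is nonzero, and
$\nu(H_j/H_{j+1})=\sigma_j(d,\kappa)$.
\end{lemma}
\begin{proof}
Put $\alpha=\kappa/N$ and $\beta=-d$. Then $(\beta)_{2b}\ne0$, since $2b\le d$.
By \eqref{eq:M} we have $M_l=M_0N^l(\alpha)_l/(\beta)_l$. So $H_{j+1}$ is the
product of $H_j$, $M_0N^{2j}$ and the fraction in Lemma \ref{lem:jacobi}. Here
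\begin{align*}
N^j(\alpha)_j&=\theta_0\cdots\theta_{j-1}, &
N^j(\beta-\alpha)_j&=\pm\,\theta_{d-j+1}\cdots\theta_d,\\
(\beta)_{2j}&=\frac{d!}{(d-2j)!}, &
(\beta+j-1)_j&=\pm\, j!\binom{d+1-j}{j}.
\end{align*}
Therefore
$$
H_{j+1}=\pm\binom{d+1-j}{j}^{-1}\frac{(d-2j)!}{\theta_j\cdots\theta_{d-j}}\,H_j ,
$$
and both claims follow.
\end{proof}

We now drop the assumption that the $\theta_i$ are nonzero.

\begin{proposition}\label{prop:P}
Let $d\ge0$ and let $\kappa$ be admissible. Then each $\tau_j(d,\kappa)$ is a
nonnegative integer or $\infty$, and
\begin{equation}\label{eq:P}
G(P_d,\kappa)\ \cong\ \bigoplus_{j=1}^aC(\nu(j))^{b+1}\ \oplus\
\bigoplus_{j=0}^bC(\tau_j(d,\kappa)).
\end{equation}
\end{proposition}
\begin{proof}
First assume that $\theta_0,\dots,\theta_d$ are nonzero. Let $s_0,\dots,s_b$ be
the exponents of $H$. By Lemma \ref{lem:present} they are at most $0$, and
$\Lambda/\eta\Lambda\cong\bigoplus_jC(-s_j)$. By Proposition \ref{prop:hankel} and
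Lemma \ref{lem:minors},
$$
\sum_{j<\ell}(-s_j)\ \ge\ -\nu(H_\ell)\ =\ \sum_{j<\ell}\sigma_j(d,\kappa),
$$
with equality whenever $\ell=b+1$ or $-s_{\ell-1}>-s_\ell$. So
$-s_j=\tau_j(d,\kappa)$ by Lemma \ref{lem:level}(i). Now \eqref{eq:P} follows from
Proposition \ref{prop:split}.

Next assume that one of $\theta_0,\dots,\theta_d$ is zero. For large $m$, the
integer $\kappa'=\kappa+p^m$ is admissible and the first case applies to it.
If $\sigma_j(d,\kappa)$ is finite, then it equals $\sigma_j(d,\kappa')$ for large
$m$. Otherwise $\sigma_j(d,\kappa')\to\infty$ as $m\to\infty$. By Lemma
\ref{lem:level}(ii),(iii), the same two statements hold for the $\tau_j$. Fix an
integer $e\ge1$. The maps $\Theta_\kappa$ and $\Theta_{\kappa'}$ agree modulo
$p^e$ for $m\ge e$. Taking $m$ large, we see that the two sides of \eqref{eq:P}
are isomorphic modulo $p^e$. They are finitely generated and $e$ is arbitrary, so
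they are isomorphic.
\end{proof}

\section{The Smith normal form for a Hamming graph}

In this section we return to $H(D,N)$ and obtain the main result. Let $X$ be the
vertex set and $A$ the adjacency matrix. Fix $\lambda\in\Z$ and put
$$
\kappa=\lambda-D(N-1),\qquad\qquad G=\cO^X/(\lambda I-A)\cO^X .
$$
We use the convention $0^0=1$.

\begin{lemma}\label{lem:hamming}
The $\cO$-module $\cO^X$ is a direct sum of graded lattices, on each of which
$\lambda I-A$ acts as $\Theta_\kappa$. The summands are $\binom Dn(N-2)^{D-n}$
copies of $V_n[D-n]$, for $0\le n\le D$.
\end{lemma}
\begin{proof}
Identify $\cO^X$ with $(\cO^N)^{\otimes D}$, and let $J$ be the all-ones matrix of
order $N$. Then $\lambda I-A$ is $\kappa I$ plus the sum of the $D$ maps that act
as $NI-J$ on one tensor factor. Let $\varepsilon_1,\dots,\varepsilon_N$ be the
standard basis of $\cO^N$. Another basis is
$$
f_0=\varepsilon_1,\qquad f_1=N\varepsilon_1-\sum_{i=1}^N\varepsilon_i,\qquad
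\varepsilon_i-\varepsilon_1\quad(2\le i\le N-1).
$$
The matrix $NI-J$ sends $f_0$ to $f_1$, and it multiplies the other vectors of this
basis by $N$. So $\cO^N$ is the direct sum of $\Delta_1$ and $N-2$ copies of
$\Delta_0[1]$, with $NI-J$ acting as $\Theta_0$ on each. Now expand the tensor
power and use \eqref{eq:tensor}.
\end{proof}

\begin{definition}
For $d\ge0$, an admissible integer $\kappa'$ and $1\le e\le\infty$, put
$$
\mu_e(d,\kappa')=(b+1)\,\bigl|\{j\mid1\le j\le a,\ \nu(j)=e\}\bigr|
+\bigl|\{j\mid0\le j\le b,\ \tau_j(d,\kappa')=e\}\bigr| .
$$
Here $a=a(d)$ and $b=b(d)$ are from Definition \ref{def:P}, and the $\tau_j$ are
from Definition \ref{def:sigma}.
\end{definition}

\begin{theorem}\label{thm:main}
Let $A$ be the adjacency matrix of $H(D,N)$, let $\lambda\in\Z$, and let $p$ be a
prime. Let $G$ be the cokernel of $\lambda I-A$ over $\Z_p$, and put
$\kappa=\lambda-D(N-1)$.
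\begin{itemize}
\item[{\rm (i)}] If $p\mid N$ and $p\nmid\kappa$, then $G=0$.
\item[{\rm (ii)}] Otherwise, for $1\le e\le\infty$,
$$
\mult_eG=\sum_{n=0}^D\binom Dn(N-2)^{D-n}
\sum_{0\le k\le n/2}c(n,k)\,\mu_e\bigl(n-2k,\ \kappa+N(D-n+k)\bigr).
$$
\end{itemize}
\end{theorem}
\begin{proof}
(i) By Lemma \ref{lem:hamming}, the map $\lambda I-A$ is triangular in a suitable
basis, with diagonal entries of the form $\kappa+Ni$. These are units.

(ii) By Lemmas \ref{lem:shift} and \ref{lem:hamming}, the module $G$ is the direct
sum over $n$ of $\binom Dn(N-2)^{D-n}$ copies of $G(V_n,\kappa+N(D-n))$. Apply
Propositions \ref{prop:reduce} and \ref{prop:P}.
\end{proof}

The Laplacian corresponds to $\kappa=0$, which is admissible for every $p$. Its
cokernel is $\Z\oplus K(H(D,N))$. So Theorem \ref{thm:main}(ii) with $\kappa=0$
gives the critical group of every Hamming graph. We record the case of the
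hypercube.

\begin{corollary}\label{cor:cube}
Take $p=N=2$. For every integer $e\ge1$, the number of cyclic factors of order
$2^e$ in the Sylow $2$-subgroup of $K(H(D,2))$ is
$$
\sum_{0\le k\le D/2}c(D,k)\,\mu_e(D-2k,\,2k).
$$
\end{corollary}
\begin{proof}
In Theorem \ref{thm:main}(ii) only the term $n=D$ remains.
\end{proof}

\begin{note}
We do not claim that the $c(n,k)$ are nonnegative, so the sums above may involve
cancellation. They give the isomorphism type of the group, but not generators for
its cyclic factors.
\end{note}

\section{Hypercubes whose diameter is a power of $2$}

In this section $p=N=2$, and $K_n$ denotes the Sylow $2$-subgroup of $K(H(n,2))$.
Fix $m\ge1$ and put $D=2^m$. We will compare $K_D$ and $K_{D-1}$.

For $0\le d\le D$, let $n$ be the one of $D-1,D$ that has the parity of $d$.
We abbreviate $G_d=G(P_d,n-d)$ and $\sigma_j(d)=\sigma_j(d,n-d)$.

\begin{lemma}\label{lem:power}
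We have $\sigma_0(D-1)=\sigma_0(D)=\infty$. In all other cases,
$$
\sigma_j(d)=m+\nu\bigl((d+1-j)!\bigr)-\nu(j!).
$$
In particular, each sequence $\sigma_0(d),\dots,\sigma_{b(d)}(d)$ is its own
levelling.
\end{lemma}
\begin{proof}
In the two exceptional cases the product in Definition \ref{def:sigma} has the
factor $\theta_0=0$. In the other cases put $u=d+1-2j$, $l=\lfloor u/2\rfloor$ and
$l'=\lfloor(u-1)/2\rfloor$. Then $\theta_j\cdots\theta_{d-j}$ is the product of
the $u$ numbers $D+2i$ with $-l\le i\le l'$. Here $|2i|<D$, so
$\nu(D+2i)=\nu(2i)$ for $i\ne0$. Hence the product has valuation
$$
m+\nu(2^l\,l!)+\nu(2^{l'}\,l'!)=m+\nu(u!)+\nu((u-1)!).
$$
So $\sigma_j(d)=m+\nu\bigl(u!\binom{u+j}j\bigr)$, which is the stated value. This
value is nonincreasing in $j$.
\end{proof}

The following result was conjectured in \cite{GMMY}.

\begin{proposition}
For $D=2^m$ with $m\ge1$,
$$
K_D\ \cong\ K_{D-1}\oplus K_{D-1}\oplus\Z/2^{D+m-1}\Z .
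$$
\end{proposition}
\begin{proof}
Let $d\le D-1$ be odd, and put $a=a(d)$, $b=b(d)$. Then $b$ is even. The
parameters of $d+1$ in Definition \ref{def:P} are $a,b+1$. If $b>0$, then those of
$d-1$ are $a,b-1$. Hence
$$
(1+t)\ch P_d=\ch P_{d+1}+t\ch P_{d-1},
$$
where the last term is omitted if $b=0$. Put $G'_d=G_{d+1}\oplus G_{d-1}$, with
the same convention. Multiply \eqref{eq:char} for $n=D-1$ by $1+t$, and use the
uniqueness in Lemma \ref{lem:c}. By Proposition \ref{prop:reduce} we get, for
finite $e\ge1$,
\begin{align*}
\mult_eK_{D-1}&=\sum_kc(D-1,k)\mult_eG_{D-1-2k},\\
\mult_eK_D&=\sum_kc(D-1,k)\mult_eG'_{D-1-2k}.
\end{align*}

Assume that $d<D-1$. Since $\nu((2i+1)!)=\nu((2i)!)$, Lemma \ref{lem:power} gives
\begin{align*}
\sigma_{2i}(d+1)&=\sigma_{2i+1}(d+1)=\sigma_{2i}(d) && (0\le i\le b/2),\\
\sigma_{2i}(d-1)&=\sigma_{2i+1}(d-1)=\sigma_{2i+1}(d) && (0\le i<b/2).
\end{align*}
Also $(b+2)+b=2(b+1)$. So $G'_d\cong G_d\oplus G_d$ by \eqref{eq:P}.

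Now assume that $d=D-1$. Then $b=0$, and the coefficient $c(D-1,0)$ is $1$. Put
$B=\bigoplus_{j=1}^{D-1}C(\nu(j))$. We have $\sigma_1(D)=m+\nu(D!)=D+m-1$. So
$$
G_d\cong B\oplus\cO,\qquad\qquad G'_d\cong B\oplus B\oplus\cO\oplus C(D+m-1).
$$
The result follows.
\end{proof}

\section{Examples}

We close with two computations. The first is for a hypercube, and it shows the
levelling at work. The second is for the Hamming graphs of diameter $3$.
Here $[n]$ denotes a cyclic group of order $n$.

\begin{proposition}
The Sylow $2$-subgroup of $K(H(12,2))$ is
\begin{align*}
&[2]^{992}\oplus[2^2]^{132}\oplus[2^3]^{64}\oplus[2^4]^{200}\oplus[2^5]^{164}\\
&\qquad\oplus[2^6]\oplus[2^8]^{164}\oplus[2^9]^{201}\oplus[2^{11}]^{128}\oplus[2^{13}].
\end{align*}
\end{proposition}
\begin{proof}
Apply Corollary \ref{cor:cube} with the following data.
$$
\begin{array}{c|c|c|c|l|l}
k&d&(a,b)&c(12,k)&\sigma_j(d,2k)&\tau_j(d,2k)\\ \hline
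0&12&(7,5)&1&\infty,13,10,12,9,6&\infty,13,11,11,9,6\\
1&10&(7,3)&10&11,11,11,11&11,11,11,11\\
2&8&(7,1)&43&10,12&11,11\\
3&6&(3,3)&100&9,9,4,4&9,9,4,4\\
4&4&(3,1)&164&8,5&8,5\\
5&2&(1,1)&32&3,3&3,3\\
6&0&(0,0)&0&2&2
\end{array}
$$
\end{proof}

This group has $2^{11}-1$ cyclic factors, of which $2^{10}-2^5$ have order $2$,
in agreement with \cite{Bai}. Its order is $2^{7616}$, in agreement with the
matrix-tree theorem.

\begin{proposition}
For $N\ge2$,
$$
K(H(3,N))\cong[2]\oplus[2N^2]\oplus[6N^2]^{3(N-2)^2+1}\oplus[3N]^{(N-2)^3}
\oplus S^{3(N-2)},
$$
where $S=[4N]\oplus[3N^3]$ for even $N$, and $S=[2N]\oplus[6N^3]$ for odd $N$.
\end{proposition}
\begin{proof}
We evaluate the inner sum of Theorem \ref{thm:main}(ii) for each $n$, with
$\kappa=0$, and then assemble the primes. The cases $n=0$ and $n=1$ give $[3N]$
and $[6N^2]$.

Let $n=2$. For odd $p$, the lattices $P_2$ and $P_0$ occur once each, and they give
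$C(\nu(3N^3))$ and $C(\nu(2N))$. For $p=2$ only $P_2$ occurs, with
$(\sigma_0,\sigma_1)=(3\nu(N),\nu(N)+2)$. This sequence is nonincreasing for even
$N$, and its levelling is $(1,1)$ for odd $N$. So this case gives $S$.

Let $n=3$. The lattice $P_1$ gives $C(\nu(2N^2))$. It occurs once for $p=3$, and
twice otherwise. The lattice $P_3$ occurs once. It gives $\cO\oplus C(1)$ for
$p=2$, it gives $\cO\oplus C(\nu(6N^2))$ for $p=3$, and it gives $\cO$ for
$p\ge5$. So this case gives $\Z\oplus[2]\oplus[2N^2]\oplus[6N^2]$.
\end{proof}

\end{document}
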